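\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\nn}[1]{\|#1\|_{2,n}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Regularization of non-normal matrices by structured, deterministic and adversarial perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

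\begin{abstract}
We study which polynomially small perturbations force the eigenvalues of a non-normal matrix to follow its Brown measure. The matrix is arbitrary. The noise lies in an arbitrary real subspace of matrices, and its entries may be dependent, subject only to a weak smoothness condition. We show that regularization is a property of the subspace: if a single deterministic perturbation in its complexification regularizes, then every such noise does. This gives a necessary and sufficient condition in terms of a maximal determinant. We also prove a version without randomness: a deterministic perturbation that regularizes at one polynomially small amplitude does so at amplitude $n^{-\gamma}$ for all $\gamma$ outside a set of Hausdorff dimension zero. As applications, we show that band noise regularizes a banded Toeplitz matrix with nonzero winding exactly when its width is much larger than $\log n$, and we treat two conjectures of O'Rourke and Wood. For perturbations of a Jordan block by arbitrary signs $\pm n^{-\gamma}$, the conjectured limit holds for every $\gamma>1$ and almost every $\gamma>1/2$, and it can fail for every rational $\gamma<1$.
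\end{abstract}

\maketitle

\section{Introduction}

A perturbation of small norm cannot change the limiting eigenvalue distribution of a sequence of Hermitian matrices. For non-normal matrices it can. Let $\J$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. All its eigenvalues vanish, but if $n^{-\gamma}$ is placed in the lower left corner, the eigenvalues become asymptotically uniform on the unit circle. The same happens when $n^{-\gamma}$ times a matrix of independent Gaussians is added, for any $\gamma>1/2$ \cite{GWZ}.

The uniform law on the circle is the \emph{Brown measure} of $\J$, that is, the law predicted by the singular values of the shifts $\J-z$ (Definition \ref{def:brown}). We say that a perturbation \emph{regularizes} a sequence of matrices if the empirical spectral measure of the perturbed sequence converges to the Brown measure. Not every small perturbation does so. For example, upper triangular noise leaves the eigenvalues of $\J$ near the origin.

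\begin{question}\label{q}
Given a sequence of matrices, which small perturbations regularize it?
\end{question}

The general results on this question concern noise that is random enough to make every shift of it well conditioned \cite{Sn,GWZ,BPZ,VZ,OW}. Noise with a linear structure is not covered by them in general, and neither are deterministic perturbations. O'Rourke and Wood \cite{OW} found evidence that randomness is not essential, and they made two conjectures to this effect. In this paper we answer Question \ref{q} for smooth noise of any linear structure, and we show that for a deterministic perturbation a generic amplitude can play the role of randomness.

\subsection{An illustrating example}
The next theorem collects what our results say about $\J$. A \emph{sign matrix} has all entries equal to $\pm1$. A \emph{standard Gaussian} element of a real subspace of matrices is taken with respect to the Frobenius inner product.

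\begin{theorem}[The results for $\J$]\label{thm:sample}
Call a sequence of matrices \emph{circular} if its empirical spectral measure converges (in probability, when it is random) to the uniform law on the unit circle.
\begin{enumerate}[(i)]
\item (structured noise) If $G$ is a standard Gaussian Hermitian Toeplitz matrix and $\gamma>1/2$, then $\J+n^{-\gamma}G$ is circular.
\item (band noise) If $G$ is a standard Gaussian matrix of bandwidth $b_n$ and $\gamma>1/2$, then $\J+n^{-\gamma}G$ is circular if and only if $b_n/\log n\to\infty$.
\item (all signs) For every sequence $S_n$ of sign matrices, $\J+n^{-\gamma}S_n$ is circular for all $\gamma>1$, and for all $\gamma>1/2$ outside a set of Hausdorff dimension zero.
\item (sharpness) There is a sequence $S_n$ of sign matrices such that $\J+n^{-\gamma}S_n$ is not circular for any rational $\gamma\in(0,1)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are cases of Corollary \ref{cor:structured}. Parts (iii) and (iv) are contained in Theorem \ref{thm:signs}.

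\subsection{Contributions and comparison with earlier results}
Our main result is Theorem \ref{thm:main}. It applies to any sequence $A_n$ that has a Brown measure and to any sequence of real subspaces $\cV_n$ of matrices. It states that either every smooth, polynomially small noise on $\cV_n$ regularizes $A_n$, or no polynomially small perturbation in the complexification of $\cV_n$ does. The first alternative holds exactly when the largest value of $|\det(A_n+E-z)|$, over small structured $E$, has the exponential order predicted by the Brown measure. For noise that is smaller than every power of $n$, this maximal determinant gives the eigenvalue distribution whether or not it is the Brown measure (Theorem \ref{thm:tiny}).

The closest earlier results are the replacement theorems of Guionnet, Wood and Zeitouni \cite{GWZ} and of Basak, Paquette and Zeitouni \cite{BPZ}. The first shows, under a regularity assumption, that if some deterministic polynomially small perturbation regularizes, then so does a matrix of independent complex Gaussians. The second allows any noise whose polynomially bounded shifts all satisfy a polynomial bound on the least singular value. The same hypothesis appears in \cite{VZ}, and \cite{OW} assumes such a bound for the shifts it uses. Theorem \ref{thm:main} needs no bound of this kind, and it applies to every subspace.

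Our second result, Theorem \ref{thm:amp}, is deterministic. It says that the exponent $\gamma$ in $A_n+n^{-\gamma}E_n$ has no influence on regularization, apart from a set of exponents of Hausdorff dimension zero. Part (iv) of Theorem \ref{thm:sample} shows that this exceptional set cannot be removed.

We apply it to the two conjectures in \cite{OW}. The first, \cite[Conjecture 3.10]{OW}, concerns a Toeplitz matrix perturbed by a small multiple of its circulant completion. We prove it for every $\gamma$ when the bandwidth is bounded. For growing bandwidth we prove it outside the exceptional set, and we do not know whether exceptions occur. The second, in \cite[Section 5]{OW}, predicts that every sign perturbation of $\J$ behaves like a Gaussian one. At the level of the limiting distribution, Theorem \ref{thm:sample} shows that this is true for $\gamma>1$, and that $1$ cannot be replaced by a smaller number. We do not decide whether bad signs exist for each individual irrational $\gamma<1$, or for $\gamma=1$.

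\subsection{Organization of the paper}
Section \ref{sec:tools} contains the definitions, the tools, and an outline of the method. Random perturbations are treated in Section \ref{sec:random} and deterministic ones in Section \ref{sec:det}. Section \ref{sec:toep} gives the applications to Toeplitz matrices, and Section \ref{sec:signs} treats sign perturbations. The tools are proved in Appendix \ref{app}.

\section{Notation, definitions, and tools}\label{sec:tools}

\subsection{Notation}
All matrices are $n\times n$ and complex. We write $\|M\|$ for the spectral norm, $\|M\|_2$ for the Frobenius norm, and $\nn{M}:=n^{-1/2}\|M\|_2$. The eigenvalues and singular values of $M$ are $\lambda_j(M)$ and $\sigma_j(M)$, and their empirical measures are $\mu_M$ and $\nu_M$. The logarithmic potentials of a measure $\mu$ and of a matrix $M$ are
\[ \cL_\mu(z):=\int\log|z-\lambda|\,d\mu(\lambda),\qquad \cL_M(z):=\frac1n\log|\det(M-z)|. \]
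Convergence of measures is weak convergence.

Let $m$ be the probability measure on $\C$ with density $\pi^{-1}(1+|z|^2)^{-2}$. Its potential is $g(\lambda):=\frac12\log(1+|\lambda|^2)$. We put
\[ \Psi(M):=\int\cL_M\,dm=\int g\,d\mu_M. \]
The maps $M\mapsto\cL_M(z)$ and $M\mapsto\Psi(M)$ are plurisubharmonic, and $\Psi$ is continuous.

We use two standard facts. First, $\int\varphi\,d\mu=\frac1{2\pi}\int\Delta\varphi\,\cL_\mu\,d^2z$ for smooth compactly supported $\varphi$, so convergence of potentials in $L^1(m)$ implies weak convergence of the probability measures. Second, the bounds $\int\log^2|z-\lambda|\,dm(z)\le C(1+|\lambda|^2)$ and $\sum_j|\lambda_j(M)|^2\le\|M\|_2^2$ give
\begin{equation}\label{eq:L2}
\int\cL_M^2\,dm\le C\,(1+\nn{M}^2).
\end{equation}
Hence, when $\nn{M}$ stays bounded, convergence of potentials in $m$-measure implies convergence in $L^1(m)$.

\subsection{Tools}

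\begin{definition}[Brown measure of a sequence]\label{def:brown}
A deterministic sequence $A_n$ \emph{has Brown measure} $\mu$, a probability measure on $\C$, if $\nn{A_n}=O(1)$ and, for every $z\in\C$, the measures $\nu_{A_n-z}$ converge to a measure $\nu_z$ with $\int\log x\,d\nu_z(x)=\cL_\mu(z)$.
\end{definition}

Every norm-bounded sequence that converges in $*$-moments has a Brown measure in this sense \cite{Brown}. Toeplitz matrices are discussed in Section \ref{sec:toep}.

Call a sequence $B_n$ \emph{negligible} if $\frac1n\log\det(I+B_n^*B_n)\to0$. This holds if $\nn{B_n}\to0$. It also holds if $B_n$ has rank $o(n/\log n)$ and polynomially bounded norm. The first tool says that the Brown measure has the largest potential that a negligible perturbation can produce.

\begin{lemma}[Upper bound]\label{lem:upper}
Let $A_n$ have Brown measure $\mu$, let $B_n$ be negligible, and put $\Psi_*:=\int g\,d\mu$.
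\begin{enumerate}[(i)]
\item We have $\limsup_n\cL_{A_n+B_n}(z)\le\cL_\mu(z)$ for every $z$, and $\limsup_n\Psi(A_n+B_n)\le\Psi_*$.
\item The following are equivalent: $\mu_{A_n+B_n}\to\mu$; \ $\Psi(A_n+B_n)\to\Psi_*$; \ $\cL_{A_n+B_n}\to\cL_\mu$ in $L^1(m)$.
\end{enumerate}
\end{lemma}

The second tool combines the classical inequalities of Harnack and Cartan. Its important feature is the factor $\log T$ in the denominator.

\begin{lemma}[Propagation in one variable]\label{lem:cartan}
Let $T\ge100$, let $w\ge0$ be superharmonic on the disk $|t|<T$, and let $|t_0|\le1$. Let $\alpha\in(0,1]$ and $H\in(0,1/2]$. There are disks with radii $r_i$ satisfying $\sum_ir_i^\alpha\le(5H)^\alpha$ such that every $t$ with $|t|\le1$ outside these disks satisfies
\[ w(t)\le\Big(1+C\,\frac{\log(1/H)+1/\alpha}{\log T}\Big)\,w(t_0). \]
Here $C$ is an absolute constant.
\end{lemma}

We now describe the noise. Let $\cV$ be a real linear subspace of $\C^{n\times n}$. It may be a complex subspace.

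\begin{definition}[Spread noise]
A random element $W$ of $\cV$ is \emph{$(\eta,p)$-spread} if the total variation distance between the laws of $W$ and $W+V$ is at most $p$ for every $V\in\cV$ with $\nn{V}\le\eta$.
\end{definition}

For a matrix $A$ and $r>0$, define
\begin{align*}
\cB(r)&:=\{E+\sqrt{-1}E':\ E,E'\in\cV,\ \nn{E}\le r,\ \nn{E'}\le r\},\\
\cM(z,r)&:=\max_{E\in\cB(r)}\cL_{A+E}(z).
\end{align*}
Thus $\cB(r)$ is a ball in the complexification of $\cV$, and $\cM(z,r)$ is the largest potential that a perturbation from this ball can produce at $z$. Our main tool is a non-asymptotic comparison of random perturbations with extremal ones.

\begin{theorem}[Extremal comparison principle]\label{thm:compare}
Let $z\in\C$, $r>0$, $T\ge100$ and $\eta,p\in(0,1/2]$. Suppose that $W\in\cV$ is $(\eta r,p)$-spread and that $\Prob(\nn{W}>r)\le p$. Put $\kappa:=\log\big(n/(\eta p)\big)/\log T$. Then, with probability at least $1-3p$,
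\[ \cM(z,4Tr)-\cL_{A+W}(z)\le(1+C\kappa)^3\,\big(\cM(z,4Tr)-\cM(z,r)\big), \]
where $C$ is an absolute constant.
\end{theorem}

\subsection{Overview of the method}
We regard the logarithmic potential as a plurisubharmonic function of the perturbation. By Lemma \ref{lem:upper}, a perturbation regularizes exactly when this function comes within $o(1)$ of its supremum over all small perturbations. The task is to carry this near equality from one point to most points.

Cartan-type estimates do this at a price. Reaching a set of polynomially small relative size multiplies the deficit by about $\log n$. That is too much, since we know only that the deficit is $o(1)$. However, a polynomially small perturbation can be enlarged by a factor $T=n^{c}$ and still be negligible. The upper bound therefore holds on a disk of radius $T$, and the price drops to $\log n/\log T=O(1)$. Three applications of Lemma \ref{lem:cartan} then take us from a complex perturbation to a real one, from there to a neighborhood of the noise, and finally to most of that neighborhood.

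\subsection{Related works}
Regularization by Gaussian noise goes back to \'Sniady \cite{Sn}. For polynomially small noise see \cite{GWZ,FPZ,Wood,BPZ,VZ}, and for Toeplitz matrices see also \cite{DH,SV,OW} and the survey \cite{Basak}. Banded noise on tridiagonal twisted Toeplitz matrices is studied in \cite{GS}, and deterministic corner perturbations of block Toeplitz matrices in \cite{KS}. Han and Song \cite{HS} treat inhomogeneous matrices with independent entries by a second-moment method.

The idea of constructing one perturbation with a large determinant, and then using holomorphic dependence to pass to most perturbations, appears in Sj\"ostrand's work on random potentials \cite{Sj}. Remez-type inequalities for plurisubharmonic functions are due to A.~Brudnyi \cite{Br}, and the reduction to rays in the proof of Theorem \ref{thm:compare} is that of Yu.~Brudnyi and Ganzburg \cite{BrG}. The row and column operations in Section \ref{sec:signs} are a form of the Grushin reduction used in \cite{DH,SV}.

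\section{Structured random perturbations}\label{sec:random}

Let $\cV_n$ be real subspaces of $\C^{n\times n}$, and define $\cB_n$ and $\cM_n$ from $\cV_n$ and $A_n$. A sequence of random matrices $W_n\in\cV_n$ is \emph{admissible} if there are constants $c,C>0$ and a sequence $p_n\to0$ such that
\[ \Prob(\nn{W_n}>n^{-c})\le p_n\qquad\text{and}\qquad W_n\text{ is }(n^{-C},p_n)\text{-spread}. \]

A standard Gaussian element $G$ of $\cV_n$ has $\|G\|_2\le2n$ with probability $1-o(1)$, and a shift by $V$ changes its law by at most $\|V\|_2$ in total variation. So $n^{-\gamma}G$ is admissible for every $\gamma>1/2$. The spread condition also holds when the coordinates of $W_n$ in an orthonormal basis of $\cV_n$ are independent and have densities of total variation $n^{O(1)}$. It is preserved when an arbitrary independent random element of $\cV_n$ is added.

\begin{theorem}[Regularization depends only on the subspace]\label{thm:main}
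Let $A_n$ have Brown measure $\mu$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $c>0$, we have $\cM_n(\cdot,n^{-c})\to\cL_\mu$ in $m$-measure.
\item For some $c>0$, there are deterministic $E_n\in\cB_n(n^{-c})$ with $\mu_{A_n+E_n}\to\mu$.
\item For some admissible $W_n$, we have $\mu_{A_n+W_n}\to\mu$ in probability.
\item For every admissible $W_n$, we have $\mu_{A_n+W_n}\to\mu$ in probability.
\end{enumerate}
\end{theorem}

Condition (i) is the easiest to check, because a different perturbation may be used for each $z$. Some smoothness is needed in (iv). For example, put $\xi/n$ in the lower left corner of $\J$. This noise regularizes if $\xi$ is Gaussian, but not if $\Prob(\xi=0)>0$.

When the complexification of $\cV_n$ is the whole matrix space, the criterion involves only singular values. For independent entries it is close to \cite{VZ}.

\begin{corollary}\label{cor:full}
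Let $\cV_n$ be the space of all complex, all real, or all Hermitian matrices. Then the conditions of Theorem \ref{thm:main} hold if and only if
\[ \frac1n\sum_{j=1}^n\log\Big(\sigma_j(A_n-z)+\frac1n\Big)\longrightarrow\cL_\mu(z)\qquad\text{in $m$-measure}. \]
\end{corollary}

\begin{proof}
By Weyl's inequality and the singular value decomposition, the left side is the maximum of $\cL_{A_n+E}(z)$ over $\|E\|\le1/n$. All such $E$ lie in $\cB_n(1/n)$. So the displayed condition and Lemma \ref{lem:upper}(i) imply condition (i). Conversely, (iv) applied to $n^{-3}G$ yields deterministic $E_n$ with $\|E_n\|\le1/n$ and $\mu_{A_n+E_n}\to\mu$. The displayed condition then follows from both parts of Lemma \ref{lem:upper}.
\end{proof}

For smaller noise we can identify the eigenvalue distribution even when it is not the Brown measure.

\begin{theorem}[Very small noise is extremal]\label{thm:tiny}
Let $\nn{A_n}=O(1)$. Let $r_n\to0$ and $\eta_n\in(0,1/2]$ satisfy $\log(n/\eta_n)=o(\log(1/r_n))$. Suppose that $W_n\in\cV_n$ is $(\eta_nr_n,p_n)$-spread and that $\Prob(\nn{W_n}>r_n)\le p_n$, where $p_n\to0$. Then
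\[ \int\big|\cL_{A_n+W_n}(z)-\cM_n(z,r_n)\big|\,dm(z)\longrightarrow0\qquad\text{in probability}. \]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:upper}(i), applied to the maximizers, gives
\begin{equation}\label{eq:Mupper}
\limsup_n\cM_n(z,r_n)\le\cL_\mu(z)\qquad\text{for every $z$, whenever }r_n\to0.
\end{equation}

Condition (iv) implies (iii) because admissible noise exists. Condition (iii) implies (ii) by choosing a suitable realization of $W_n$ for each $n$. If (ii) holds, then $\cL_{A_n+E_n}\to\cL_\mu$ in $L^1(m)$ by Lemma \ref{lem:upper}(ii). Since $\cL_{A_n+E_n}\le\cM_n(\cdot,n^{-c})$, condition (i) follows from \eqref{eq:Mupper}.

Now assume (i), and let $W_n$ be admissible. By monotonicity and \eqref{eq:Mupper}, condition (i) remains true when $c$ is decreased. So we may use the same $c$ in (i) and in the definition of admissibility. We may also assume $p_n\ge1/n$. Apply Theorem \ref{thm:compare} with
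\[ r=n^{-c},\qquad T=n^{c/2},\qquad \eta=n^{-C},\qquad p=p_n. \]
Then $\kappa=O(1)$. Write $\cM_n^+(z):=\cM_n(z,4n^{-c/2})$. For each $z$, with probability at least $1-4p_n$,
\[ 0\le\cM_n^+(z)-\cL_{A_n+W_n}(z)\le C'\,\big(\cM_n^+(z)-\cM_n(z,n^{-c})\big), \]
where $C'$ does not depend on $n$ or $z$.

By (i) and \eqref{eq:Mupper}, both $\cM_n^+$ and $\cM_n(\cdot,n^{-c})$ tend to $\cL_\mu$ in $m$-measure. Hence $\cL_{A_n+W_n}\to\cL_\mu$ in $\Prob\otimes m$-measure. On the event $\nn{W_n}\le1$ these potentials are bounded in $L^2(m)$ by \eqref{eq:L2}. Therefore $\int|\cL_{A_n+W_n}-\cL_\mu|\,dm\to0$ in probability, and (iv) follows. \qed

\subsection{Proof of Theorem \ref{thm:tiny}}
Again assume $p_n\ge1/n$. Apply Theorem \ref{thm:compare} with $r=r_n$ and $T=1/r_n$, so that $\kappa\to0$. For each $z$, with probability at least $1-4p_n$,
\begin{equation}\label{eq:tiny}
0\le\cM_n(z,r_n)-\cL_{A_n+W_n}(z)\le\big((1+C\kappa)^3-1\big)\big(\cM_n(z,4)-\cM_n(z,r_n)\big).
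\end{equation}
The inequality of arithmetic and geometric means gives $\cL_M(z)\le\log\nn{M-z}$. Thus
\[ \cL_{A_n}(z)\le\cM_n(z,r_n)\le\cM_n(z,4)\le\log(C'+|z|). \]
By \eqref{eq:L2}, all these functions are bounded in $L^2(m)$. So the right side of \eqref{eq:tiny} tends to zero in $L^2(m)$, and the middle term tends to zero in $\Prob\otimes m$-measure. The conclusion follows from \eqref{eq:L2} as in the previous proof. \qed

\section{Deterministic perturbations}\label{sec:det}

In the next theorem nothing is random.

\begin{theorem}[The exponent is irrelevant]\label{thm:amp}
Let $A_n$ have Brown measure $\mu$, and let $E_n$ be negligible. Suppose that $\mu_{A_n+t_nE_n}\to\mu$ for some $t_n\in\C$ with $|t_n|\le n^{-c}$, where $c>0$. Then
\[ \mu_{A_n+n^{-\gamma}E_n}\longrightarrow\mu \]
for every $\gamma>0$ outside a set of Hausdorff dimension zero.
\end{theorem}

The theorem can be used in two directions. One may check the hypothesis at a very small amplitude, where low-order perturbation theory applies, and deduce regularization at large amplitudes. One may also start from a large correction that makes the matrix normal, and deduce that a tiny multiple of it is enough.

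It also applies to each realization of a random $E_n$. By Fubini's theorem, if the hypotheses hold almost surely, then for almost every $\gamma$ the conclusion holds almost surely. Here the entries of $E_n$ may be discrete and dependent.

\subsection{Proof of Theorem \ref{thm:amp}}
Fix $0<a<\min\{c,1\}$ and $\alpha\in(0,1]$. It suffices to show that the exponents $\gamma\in[a,1/a]$ for which convergence fails have $\alpha$-dimensional Hausdorff measure zero.

Let $\Psi_n:=\max_{|t|\le1}\Psi(A_n+tE_n)$. Lemma \ref{lem:upper}(i) gives $\limsup\Psi_n\le\Psi_*$. The hypothesis and Lemma \ref{lem:upper}(ii) give $\Psi(A_n+t_nE_n)\to\Psi_*$. Hence $\Psi_n\to\Psi_*$. The function
\[ w_n(t):=\Psi_n-\Psi(A_n+n^{-a}tE_n) \]
is nonnegative and superharmonic for $|t|<n^a$, and $\eps_n:=w_n(n^at_n)\to0$.

Put $N_n:=(\eps_n+1/\log n)^{-1/2}$, so that $N_n\to\infty$ and $N_n\eps_n\to0$. For large $n$, apply Lemma \ref{lem:cartan} with $T=n^a$, $t_0=n^at_n$ and $H=n^{-N_n}$. Outside the exceptional disks, every $|t|\le1$ satisfies
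\begin{equation}\label{eq:wn}
w_n(t)\le\Big(1+\frac Ca\Big(N_n+\frac1\alpha\Big)\Big)\eps_n=o(1).
\end{equation}

Let $\Gamma_n$ be the set of $\gamma\in[a,1/a]$ for which $t=n^{a-\gamma}$ lies in an exceptional disk. The inverse map $t\mapsto\gamma$ is Lipschitz with constant at most $n^{1/a}$. So $\Gamma_n$ is covered by sets $U_i$ with
\[ \sum_i(\operatorname{diam}U_i)^\alpha\le\big(10\,n^{1/a-N_n}\big)^\alpha. \]
The right side is summable in $n$, because $N_n\to\infty$. Hence the set of $\gamma$ that lie in infinitely many $\Gamma_n$ has $\alpha$-dimensional measure zero. For every other $\gamma\in[a,1/a]$, the bound \eqref{eq:wn} gives $\Psi(A_n+n^{-\gamma}E_n)\to\Psi_*$. Lemma \ref{lem:upper}(ii) completes the proof. \qed

\section{Toeplitz matrices}\label{sec:toep}

We use the setting of \cite{OW}. Let $(a_j)_{j\in\mathbb Z}$ satisfy $\sum_j|ja_j|<\infty$, and let $k_n<n/2$ be nonnegative integers converging to $k\in[0,\infty]$. Let $A_n$ have entries $a_{i-j}$ for $|i-j|\le k_n$, and zero otherwise. Put $f(\zeta):=\sum_{|j|\le k}a_j\zeta^j$, and let $\mu$ be the law of $f(U)$, where $U$ is uniform on the unit circle $S^1$. We say that $A_n$ is \emph{banded} if $k<\infty$.

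Let $A_n'$ be the corner matrix that makes $C_n:=A_n+A_n'$ circulant. It is a Toeplitz matrix, and
\[ \|A_n'\|_2^2=\sum_{|j|\le k_n}|j||a_j|^2=O(1). \]
The matrix $C_n$ is normal, and its eigenvalues are the values of the truncated symbol at the $n$-th roots of unity. So $\mu_{C_n}\to\mu$, and $\nu_{C_n-z}$ converges to the law of $|f(U)-z|$. By the Hoffman--Wielandt inequality for singular values, so does $\nu_{A_n-z}$. Thus $A_n$ has Brown measure $\mu$.

The first corollary concerns \cite[Conjecture 3.10]{OW}. The conjecture assumes $k_n=o(n/\log n)$, which we do not need.

\begin{corollary}[Circulant completion]\label{cor:conj}
We have $\mu_{A_n+n^{-\gamma}A_n'}\to\mu$ for every $\gamma>0$ outside a set of Hausdorff dimension zero. If $A_n$ is banded, this holds for every $\gamma>0$.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{thm:amp} with $E_n=n^{1/4}A_n'$ and $t_n=n^{-1/4}$.

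Now let $k<\infty$, and fix $z\notin f(S^1)$. The nonzero entries of $A_n'$ lie in the rows and columns indexed by $-k+1,\dots,k$ modulo $n$, and for large $n$ this $2k\times2k$ block does not depend on $n$. The corresponding block of $(C_n-z)^{-1}$ consists of Riemann sums for Fourier coefficients of the analytic function $1/(f-z)$. It therefore converges exponentially fast. Hence
\[ D_n(t):=\frac{\det(A_n+tA_n'-z)}{\det(C_n-z)}=\det\big(I+(t-1)(C_n-z)^{-1}A_n'\big) \]
is a polynomial of degree at most $2k$ whose coefficients converge exponentially fast to those of a polynomial $D$.

Since $D(1)=1$, we have $|D(t)|\ge c|t|^{2k}$ for small $t$ and some $c>0$. Thus $\log|D_n(n^{-\gamma})|=O(\log n)$, and $\cL_{A_n+n^{-\gamma}A_n'}(z)\to\cL_\mu(z)$. As $f(S^1)$ is a null set, the claim follows from \eqref{eq:L2}.
\end{proof}

For banded $A_n$ we use the function
\[ R_z(s):=\frac1{2\pi}\int_0^{2\pi}\log\big|f(e^{s+\sqrt{-1}\theta})-z\big|\,d\theta,\qquad s\in\mathbb R. \]
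By Jensen's formula it is convex and piecewise linear. Its slope at $s$ is the winding number of $f(e^sS^1)$ about $z$. Also $R_z(0)=\cL_\mu(z)$. If $D_s:=\diag(e^{s},e^{2s},\dots,e^{ns})$, then $D_sA_nD_s^{-1}$ is the banded Toeplitz matrix with symbol $f(e^s\zeta)$. Lemma \ref{lem:upper}(i), which also applies along subsequences, gives
\begin{equation}\label{eq:gauge}
\limsup_n\cL_{A_n+E_n}(z)\le R_z(s)\qquad\text{whenever }\nn{D_sE_nD_s^{-1}}\to0.
\end{equation}

\begin{corollary}[Structured noise]\label{cor:structured}
\leavevmode
\begin{enumerate}[(i)]
\item If $\cV_n$ contains the Hermitian Toeplitz matrices, then every admissible noise on $\cV_n$ regularizes $A_n$.
\item Let $A_n$ be banded, and suppose that $f(S^1)$ has nonzero winding number about some point. Let $\cV_n$ be the space of complex, real, or Hermitian matrices whose entries vanish for $|i-j|>b_n$, where $b_n\le n$. Then an admissible noise on $\cV_n$ regularizes $A_n$ if and only if $b_n/\log n\to\infty$.
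\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $A_n'\in\cB_n(n^{-1/4})$ for large $n$, so condition (ii) of Theorem \ref{thm:main} holds.

In case (ii), first suppose that $b_n/\log n\to\infty$. Split $\{1,\dots,n\}$ into intervals with lengths between $b_n/3$ and $b_n$. Let $A_n+F_n$ be the direct sum, over these intervals, of the circulant matrices with symbol $f$. Then $\mu_{A_n+F_n}\to\mu$. The matrix $F_n$ has bandwidth at most $b_n$, bounded norm, and rank $O(n/b_n)=o(n/\log n)$. So $nF_n$ is negligible, and Theorem \ref{thm:amp} applies with $E_n=nF_n$ and $t_n=1/n$. It yields $\gamma>1$ with $\mu_{A_n+n^{-\gamma}F_n}\to\mu$. This is condition (ii) of Theorem \ref{thm:main}.

Conversely, suppose that $b_n\le K\log n$ along a subsequence, and let $c>0$. If $E_n\in\cB_n(n^{-c})$ and $|s|\le c/(2K)$, then $\nn{D_sE_nD_s^{-1}}\le2n^{-c/2}$ along this subsequence. Choose a small disk of points $z$ about which the winding number is $d\ne0$, and choose a small $s$ with $ds<0$. On this disk, \eqref{eq:gauge} gives
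\[ \limsup\cM_n(z,n^{-c})\le R_z(s)=\cL_\mu(z)+ds \]
along the subsequence. So condition (i) of Theorem \ref{thm:main} fails.
\end{proof}

Theorem \ref{thm:tiny} describes what happens when the noise is too small to regularize.

\begin{example}[Exponentially small noise]
Let $A_n$ be banded with $f$ nonconstant, and let $\cV_n$ contain the Hermitian Toeplitz matrices. Let $W_n=n^{-1}e^{-\tau n}G$, where $\tau>0$ and $G$ is standard Gaussian in $\cV_n$. Then, in probability,
\[ \cL_{A_n+W_n}(z)\longrightarrow\min_{|s|\le\tau}R_z(s)\qquad\text{in }L^1(m). \]
By Theorem \ref{thm:tiny} with $r_n=e^{-\tau n}$ and $\eta_n=n^{-3}$, it suffices to show that $\cM_n(z,e^{-\tau n})$ has this limit for almost every $z$. The upper bound is \eqref{eq:gauge}, applied for $|s|<\tau$.

For the lower bound, suppose that $R_z(s)=\Lambda_d+ds$ on some interval. If $d\ge0$, delete the first $d$ rows and the last $d$ columns of $A_n-z$. If $d<0$, delete the last $|d|$ rows and the first $|d|$ columns. What remains is the Toeplitz matrix with symbol $\zeta^{-d}(f(\zeta)-z)$. After conjugation by $D_s$, with $s$ inside the interval, this symbol has no zeros on $S^1$ and has winding number zero. By Szeg\H{o}'s theorem \cite{BG}, the determinant has modulus $e^{n\Lambda_d+o(n)}$.

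Let $E$ be the Toeplitz matrix that is the identity on the deleted $|d|\times|d|$ corner and zero elsewhere. Up to sign, the minor above is the leading coefficient of $t\mapsto\det(A_n+tE-z)$. Cauchy's estimate on the circle $|t|=e^{-\tau n}$ gives $\liminf\cM_n(z,e^{-\tau n})\ge\Lambda_d-|d|\tau$.

Outside the Schmidt--Spitzer set, which is null \cite[Chapter 11]{BG}, the function $R_z$ has slope zero on some interval. If this interval meets $[-\tau,\tau]$, the minimum equals $\Lambda_0$. Otherwise the minimum is attained at an endpoint and equals $\Lambda_d-|d|\tau$ for a slope $d$ at that endpoint. In both cases the two bounds agree.
\end{example}

\section{Adversarial sign perturbations}\label{sec:signs}

It is shown in \cite[Proposition 5.1]{OW} that, for $\gamma\ge5$ and large $n$, every sign perturbation $\J+n^{-\gamma}S$ has $O(1)$ eigenvalues in any disk about the origin of radius less than $1/4$. Part (i) below extends this to all radii less than $1$ and all $\gamma>1$. Let $\mu$ be the uniform law on $S^1$, which is the Brown measure of $\J$.

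\begin{theorem}\label{thm:signs}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\gamma>1$ and $r\in(0,1)$. For $n\ge n_0(\gamma,r)$ and every sign matrix $S$, the matrix $\J+n^{-\gamma}S$ has $O_r(1)$ eigenvalues in the disk $|z|\le r$. Moreover, $\mu_{\J+n^{-\gamma}S_n}\to\mu$ for every sequence $S_n$ of sign matrices.
\item For every sequence $S_n$ of sign matrices, $\mu_{\J+n^{-\gamma}S_n}\to\mu$ for all $\gamma>1/2$ outside a set of Hausdorff dimension zero.
\item There is a sequence $S_n$ of sign matrices with the following property. For every rational $\gamma\in(0,1)$ there are infinitely many $n$ for which $0$ is an eigenvalue of $\J+n^{-\gamma}S_n$ with algebraic multiplicity at least $n/4$.
\end{enumerate}
\end{theorem}

For the sequence in (iii), the set of $\gamma$ for which at least $n/4$ eigenvalues lie in $|z|<1/2$ for infinitely many $n$ is a $G_\delta$ set containing all rationals in $(0,1)$. So the exceptional set in Theorem \ref{thm:amp} can be residual in an interval.

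\subsection{Proof of Theorem \ref{thm:signs}}
We use the vectors $x(z):=(1,z,\dots,z^{n-1})^\T$ and $y(z):=(z^{n-1},\dots,z,1)^\T$. They satisfy
\[ (\J-z)x=-z^ne_n,\qquad y^\T(\J-z)=-z^ne_1^\T. \]
Write $\delta:=n^{-\gamma}$.

\smallskip
\emph{Part (i).} Put $E:=\delta S$ and $\rho:=(1+r)/2$, and let $|z|\le\rho$. Let $B(z)$ be the matrix $\J+E-z$ with its last row and first column deleted. It is the sum of $I-zN$, where $\|N\|\le1$, and a matrix of norm at most $n\delta=o(1)$. So $\|B(z)^{-1}\|\le2/(1-\rho)$ for large $n$.

Multiply $\J+E-z$ on the right by the identity with its first column replaced by $x$, and on the left by the identity with its last row replaced by $y^\T$. Both factors have determinant one. The Schur complement formula then gives $\det(\J+E-z)=\pm\det B(z)\,\Phi(z)$, where
\[ \Phi(z):=-z^n+y^\T Ex-(y^\T E)'\,B(z)^{-1}(Ex)'. \]
Here the primes delete the first entry of $y^\T E$ and the last entry of $Ex$.

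Each entry of $y^\T E$ and of $Ex$ is at most $\delta/(1-\rho)$ in modulus. So the last term of $\Phi$ is at most $2n\delta^2/(1-\rho)^3=o(\delta)$. Also $|y^\T Ex|\le\delta/(1-\rho)^2$, and at $z=0$ we have $y^\T Ex=E_{n1}=\pm\delta$. For large $n$, therefore,
\[ |\Phi(0)|\ge\frac\delta2,\qquad\max_{|z|\le\rho}|\Phi(z)|\le\frac{2\delta}{(1-\rho)^2}. \]
By Jensen's formula, $\Phi$ has at most $\log\big(4/(1-\rho)^2\big)/\log(\rho/r)$ zeros in $|z|\le r$. These zeros are the eigenvalues in that disk.

As $r<1$ is arbitrary, it follows that $\liminf\Psi(\J+\delta S_n)\ge\frac12\log2=\Psi_*$. Lemma \ref{lem:upper} now gives $\mu_{\J+\delta S_n}\to\mu$.

\smallskip
\emph{Part (ii).} For $c\in(0,1)$, the sequence $E_n:=n^{-1/2-c}S_n$ has $\nn{E_n}=n^{-c}$, so it is negligible. By part (i) with $\gamma=2$, the hypothesis of Theorem \ref{thm:amp} holds with $t_n=n^{c-3/2}$. This proves the claim for $\gamma>1/2+c$. Now let $c\to0$ along a sequence.

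\smallskip
\emph{Part (iii).} Let $n=4k$, let $\ell\le n/8$ be a power of two, and suppose that $\delta=1/(4\ell)$. We construct a sign matrix $S$ such that $z^k$ divides $\det(\J+\delta S-z)$.

We need a complementary pair \cite{Golay}, that is, two sequences $p,q\in\{\pm1\}^\ell$ with
\[ \sum_i(p_ip_{i+j}+q_iq_{i+j})=0\qquad\text{for all }j\ge1. \]
Such pairs are obtained from $p=q=(1)$ by repeatedly replacing $p$ and $q$ by the concatenations $(p,q)$ and $(p,-q)$.

Let $h\in\{0,\pm1\}^n$ consist of $k$ zeros, then $p$, then $k$ zeros, then $q$, and then zeros. There are at least $k$ final zeros. For $0\le j<k$, the sum $\sum_ih_ih_{i+j}$ equals $2\ell$ if $j=0$, and it vanishes otherwise.

Let $\tilde h:=\J^\T h$ be the shift of $h$ by one place. Choose $u,s\in\{\pm1\}^n$ that agree with $h$ and $\tilde h$, respectively, on the supports of $h$ and $\tilde h$. Then
\[ S:=us^\T-2h\tilde h^\T \]
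is a sign matrix. Define $v(z):=\sum_{j\ge0}z^j(\J^\T)^{j+1}h$, and compute modulo $z^k$. The final zeros of $h$, its correlations, and its initial zeros give, in this order,
\[ (\J-z)v\equiv h,\qquad\tilde h^\T v\equiv2\ell,\qquad\tilde h^\T x\equiv0. \]
Since $4\ell\delta=1$, the matrix $M:=\J+\delta S$ satisfies
\[ (M-z)v\equiv h+\delta(s^\T v)u-4\ell\delta h=\delta(s^\T v)u,\qquad(M-z)x\equiv\delta(s^\T x)u. \]
So the polynomial vector $w:=(s^\T x)v-(s^\T v)x$ satisfies $(M-z)w\equiv0$. Its value at the origin is $s_1\tilde h-2\ell e_1$, which is not zero. Multiplying by the adjugate of $M-z$ gives $\det(M-z)\,w\equiv0$. Hence $z^k$ divides $\det(M-z)$.

If $\gamma\in(0,1)$ is rational, the construction applies to $n=2^N$ whenever $N$ is large and $N\gamma$ is an integer, with $\ell=2^{N\gamma-2}$. Assign pairwise disjoint infinite sets of such $N$ to the different rationals, and choose $S_n$ arbitrarily for the remaining $n$. \qed

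\appendix
\section{Proofs of Lemmas \ref{lem:upper} and \ref{lem:cartan} and Theorem \ref{thm:compare}}\label{app}

\subsection{Proof of Lemma \ref{lem:upper}}
Let $s\in(0,1]$. For any matrices $M$ and $B$, the sum $M+B$ is the product of the block row $(M,\ sI)$ and the block column with entries $I$ and $B/s$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\[ |\det(M+B)|^2\le\det(MM^*+s^2)\,\det(I+s^{-2}B^*B)\le\det(MM^*+s^2)\,\det(I+B^*B)^{1/s^2}. \]
Put $\cL_n^s(z):=\frac12\int\log(x^2+s^2)\,d\nu_{A_n-z}(x)$, and define $\cL^s(z)$ in the same way from $\nu_z$. Since $B_n$ is negligible,
\[ \cL_{A_n+B_n}(z)\le\cL_n^s(z)+o(1)\qquad\text{uniformly in }z. \]

The second moments of $\nu_{A_n-z}$ are bounded in $n$, so $\cL_n^s\to\cL^s$ pointwise. Since $\log s\le\cL_n^s(z)\le\log(C+|z|)$, the convergence also holds in $L^1(m)$. As $s\downarrow0$, the functions $\cL^s$ decrease to $\cL_\mu$, and $\int\cL_\mu\,dm=\Psi_*\ge0$. So this convergence holds in $L^1(m)$ too. We obtain the pointwise bound in (i), together with
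\begin{equation}\label{eq:pos}
\int(\cL_{A_n+B_n}-\cL_\mu)_+\,dm\longrightarrow0.
\end{equation}
This gives the second bound in (i).

If $\mu_{A_n+B_n}\to\mu$, then $\liminf\Psi(A_n+B_n)\ge\Psi_*$, because $g$ is continuous and nonnegative. Hence $\Psi(A_n+B_n)\to\Psi_*$. That convergence and \eqref{eq:pos} imply convergence of the potentials in $L^1(m)$, which in turn implies $\mu_{A_n+B_n}\to\mu$. \qed

\subsection{Proof of Lemma \ref{lem:cartan}}
We may assume $w(t_0)<\infty$. By the Riesz decomposition theorem \cite{Ransford},
\[ w(t)=h(t)+\int G(t,s)\,d\rho(s),\qquad G(t,s):=\log\frac{|T^2-t\bar s|}{T|t-s|}, \]
where $h\ge0$ is harmonic and $\rho$ is a positive measure on the disk $|s|<T$. Let $\rho_1$ be the restriction of $\rho$ to $|s|<\sqrt T$, and write
\[ w(t)=h_1(t)+\int G(t,s)\,d\rho_1(s). \]
The function $h_1$ is nonnegative and harmonic for $|t|<\sqrt T$. By Harnack's inequality, $h_1(t)\le(1+C/\log T)\,h_1(t_0)$ for $|t|\le1$.

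For $|s|<\sqrt T$ and $|t|\le1$, we have
\[ G(t_0,s)\ge\tfrac14\log T,\qquad G(t,s)-G(t_0,s)\le1+\log\Big(1+\frac2{|t-s|}\Big)\le3+\log^+\frac1{|t-s|}. \]
The first bound shows that the total mass $a$ of $\rho_1$ is at most $4w(t_0)/\log T$.

Call $t$ exceptional if $\rho_1(B(t,r))>a(r/H)^\alpha$ for some $r>0$, where $B(t,r)$ is the open disk. Any such $r$ is less than $H$. By the Vitali covering lemma, there are disjoint disks $B(t_i,r_i')$ of this kind such that the disks $B(t_i,5r_i')$ cover all exceptional points. Disjointness gives $\sum_i(5r_i')^\alpha\le(5H)^\alpha$. If $t$ is not exceptional, then
\[ \int\log^+\frac1{|t-s|}\,d\rho_1(s)=\int_0^1\rho_1(B(t,r))\,\frac{dr}r\le a\Big(\frac1\alpha+\log\frac1H\Big). \]
For such $t$ with $|t|\le1$, we conclude that
\[ w(t)\le\Big(1+\frac C{\log T}\Big)w(t_0)+a\Big(3+\frac1\alpha+\log\frac1H\Big). \]
The bound on $a$ completes the proof. \qed

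\subsection{Proof of Theorem \ref{thm:compare}}
Put $w(E):=\cM(z,4Tr)-\cL_{A+E}(z)$. This function is plurisuperharmonic, and it is nonnegative on $\cB(4Tr)$. Let $E_0=E+\sqrt{-1}E'\in\cB(r)$ attain $\cM(z,r)$. We may assume that $w(E_0)<\infty$ and $\cV\ne\{0\}$.

We apply Lemma \ref{lem:cartan} three times with $\alpha=1$. The exceptional disks then meet the real axis in a set of length at most $10H$. Each complex line below stays in $\cB(4Tr)$ for $|t|<T$, and in each case the factor in the lemma is at most $Q:=1+C\kappa$. Fix $V\in\cV$ with $\nn V\le r$.

First use the line $E+tE'$, with $t_0=\sqrt{-1}$ and $H=1/20$. Some real $t\in[0,1]$ is not exceptional. This gives $V_1\in\cV$ with $\nn{V_1}\le2r$ and $w(V_1)\le Qw(E_0)$.

Next use the line $V+t(V_1-V)$, with $t_0=1$ and $H=\eta/100$. Some real $t\in[0,\eta/6]$ is not exceptional. This gives $V_2\in\cV$ with $\nn{V_2-V}\le\eta r/2$ and $w(V_2)\le Q^2w(E_0)$.

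Finally, let $K$ be the ball in $\cV$ with center $V$ and radius $\eta r$. For each $P\in\partial K$, use the line $V_2+t(P-V_2)$, with $t_0=0$ and $H=p/(20n^2)$. The set of $t\in[0,1]$ at which $w>Q^3w(E_0)$ has length at most $p/(2n^2)$. A uniform point of $K$ can be written as $V_2+t(P-V_2)$, where $t$ is independent of $P$ and has density $Nt^{N-1}$ on $[0,1]$, with $N=\dim\cV\le2n^2$. So the set where $w>Q^3w(E_0)$ occupies at most a fraction $p$ of $K$.

Now let $Y$ be uniform on the ball of radius $\eta r$ about the origin in $\cV$, independent of $W$. Conditioning on $W$, we obtain
\[ \Prob\big(w(W+Y)>Q^3w(E_0)\big)\le\Prob(\nn W>r)+p\le2p. \]
Since $W$ is $(\eta r,p)$-spread, the laws of $W$ and $W+Y$ differ by at most $p$ in total variation. Hence $w(W)\le Q^3w(E_0)$ with probability at least $1-3p$. \qed

\end{document}
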